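\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{times}
\usepackage{indentfirst}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\V{{\mathbb V}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On all possible tail asymptotics of a random walk\\
observed up to a stopping time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random walk $\{S_n\}$ is stopped at a time $\tau$ that may depend on its past.
In the regularly varying setting, we find all possible joint tail asymptotics of $\tau$, $S_\tau$
and the running extremes. The drift may be non-zero, or zero with finite variance, and the tail
of $\tau$ may be lighter than, comparable to, or heavier than that of the jumps.
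The possible limits are exactly those generated by $p$th moments of the stopped scaling limit
of the walk, started at the origin or from one big jump; here $p$ is the tail index.
For positive drift, the possible tail constants of $S_\tau$ fill an explicit interval.
For zero drift, the answer is given by parabolic cylinder functions,
and the best constants in the Burkholder--Davis--Gundy inequalities turn out to be extreme tail ratios.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\xi$, $\xi_1$, $\xi_2$, \ldots\ be independent real random variables with a common distribution.
Write $S_n$ for their partial sums, with $S_0=0$, and $M_n$ and $L_n$ for the largest and the smallest
of $S_0,\ldots,S_n$. Given a random time $\tau$ with values in $\{0,1,\ldots\}$, we ask how the tails
of $S_\tau$ and $M_\tau$ are formed from the tails of $\xi$ and $\tau$.

Suppose that $\tau$ is independent of the walk, $\E\tau<\infty$ and $a:=\E\xi>0$. Then, under regularity conditions,
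\begin{eqnarray}\label{two.terms}
\P\{S_\tau>x\}\ \sim\ \P\{M_\tau>x\} &\sim& \E\tau\,\P\{\xi>x\}+\P\{a\tau>x\}
\quad\mbox{as }x\to\infty;
\end{eqnarray}
see Stam \cite{Stam}, Fa\"y et al. \cite{FGMS} and Denisov et al. \cite{DFK}.
Times that arise in queueing, branching and sequential analysis usually do depend on the walk.
They belong to the following class, which goes back to Kolmogorov and Prokhorov \cite{KP}.

\begin{definition}\label{def:future}
A finite time $\tau$ is {\it independent of the future} if it is a stopping time of a filtration
$\{\mathcal F_n\}_{n\ge0}$ to which the walk is adapted and such that $\xi_{n+1}$ is independent
of $\mathcal F_n$ for each $n\ge 0$.
\end{definition}

For such a time, $\P\{\tau\le n\mid\xi_1,\xi_2,\ldots\}$ is a function of $\xi_1,\ldots,\xi_n$.
Comparing these functions with an independent uniform variable, one can reproduce $\tau$
on any copy of the walk. So these times are just the randomised stopping times.

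The known general asymptotics for this class concern situations in which only one of the two terms
in \eqref{two.terms} survives. The first term gives the answer when $\tau$ has a sufficiently light tail;
see Greenwood \cite{Gr}, Greenwood and Monroe \cite{GM} and \cite{DFK}.
For $M_\tau$ it also does so when the drift is negative \cite{FZ,FPZ}.
The second term gives the answer when the tail of $\tau$ dominates. After work of Schmidli \cite{Schmidli}
and of Robert and Segers \cite{RS}, this was proved by Foss and Korshunov \cite{FK} under only a first moment
assumption on $\xi$, for times in the following class of Cline \cite{Cline}.

\begin{definition}\label{def:irv}
A positive tail $\overline G$ is {\it intermediate regularly varying} if
$$
\lim_{\eps\downarrow0}\limsup_{x\to\infty}\overline G((1-\eps)x)/\overline G(x)\ =\ 1.
$$
\end{definition}

Two cases have remained without a general answer, as far as we know.
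The first is that of comparable tails. Here Borovkov and Utev \cite{BU} obtained upper bounds,
and exact results exist for particular dependence structures; see, e.g., \cite{AF}.
The second is that of zero drift and a heavy-tailed $\tau$. Here there are results on tails of index one
(see Liptser and Novikov \cite{LN} and the references there) and on particular times,
such as exit times at square-root boundaries \cite{Shepp,GM}.

We show that in these cases the two marginal tails do not determine the answer,
and we find the set of all answers that occur. Here are two consequences.
Let $u$ be regularly varying of index $-p$, let $\E\tau\,\P\{\xi>x\}\sim m\,u(x)$,
and let the left tail of $\xi$ be $o(u(x))$.
\begin{itemize}
\item If $a>0$ and $\P\{a\tau>x\}\sim c\,u(x)$, then the possible limits of $\P\{S_\tau>x\}/u(x)$ are exactly the points of
\begin{eqnarray*}
\bigl[\,m+c,\ (m^{1/p}+c^{1/p})^p\,\bigr].
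\end{eqnarray*}
Thus \eqref{two.terms} is the smallest possible answer.
\item If $\E\xi=0$, $\E\xi^2=1$, $p\ge2$ and $\P\{\tau>x^2\}\sim c\,u(x)$, then the possible limits are exactly the points of
\begin{eqnarray*}
\bigl[\,m,\ cz^p\,\bigr],\quad\mbox{where $z$ is the largest root of }\ c\,h_p(z)=m.
\end{eqnarray*}
Here $h_p$ is the Hermite function of degree $p$.
For $p=4$ the right endpoint is $(3\sqrt c+\sqrt{6c+m})^2$.
\end{itemize}
Both statements follow from one theorem, which covers all continuous homogeneous functions of
$(\tau,S_\tau,M_\tau,L_\tau)$ simultaneously. It turns every question about possible tails into an optimal stopping problem
for a straight line or a Brownian motion.

Several classical ideas enter the proofs. Our first estimate is a good-$\lambda$ inequality
in the manner of Burkholder and Gundy \cite{BG}. The use of a random scale comes from Breiman's lemma \cite{Br}.
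The criterion for zero drift is a scale-invariant counterpart of Rost's theorem \cite{Rost} on stopping distributions.
The test function that produces the endpoint $cz^p$ is of the type used by Davis \cite{Davis};
see also Pedersen and Peskir \cite{PP}.

Section \ref{sec:main} contains the general theorem. In Section \ref{sec:pos} we make it explicit for positive drift.
There we also prove, for each individual $\tau$, a formula that extends \cite[Theorem 3]{FK} to comparable tails.
Section \ref{sec:zero} deals with zero drift. Two approximation lemmas used in Section \ref{sec:main}
are proved in Section \ref{sec:approx}.

\section{The set of all possible tail laws}
\label{sec:main}

We work under one of the following two assumptions.
\begin{itemize}
\item[(D)] The mean $a=\E\xi$ is finite and non-zero. We put $\alpha=1$ and $X_t=at$.
\item[(Z)] $\E\xi=0$ and $\E\xi^2=1$. We put $\alpha=2$, and $X$ is a standard Brownian motion.
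\end{itemize}
In both cases $\E|\xi|^\alpha<\infty$, and $x^{-1}S_{[tx^\alpha]}$ converges weakly to $X$ as $x\to\infty$.

Fix a positive non-increasing function $u$ on $[0,\infty)$ that is regularly varying of index $-p<0$,
and put $U(x):=\int_0^x y^{\alpha-1}u(y)dy$. The jumps are assumed to satisfy
\begin{itemize}
\item[(A)] $\P\{\pm\xi>x\}/u(x)\to c_\pm\in[0,\infty)$; and if $U(\infty)=\infty$, then $U(x)\P\{|\xi|>x\}=o(u(x))$.
\end{itemize}
For $p<\alpha$, (A) holds automatically, with $c_\pm=0$. For $p>\alpha$, its second part is void.
If $c_++c_->0$, then $U(\infty)<\infty$, since $\E|\xi|^\alpha<\infty$.

Fix also $\mu\in(0,\infty)$ and put $m_\pm:=c_\pm\mu$. We call $\tau$ {\it admissible} if it is independent
of the future, $\P\{\tau>x^\alpha\}=O(u(x))$, and $\E\tau=\mu$ in the case $c_++c_->0$.
For such a time, $\theta(x):=\E(\tau\wedge x^\alpha)=O(U(x))$, and therefore
\begin{eqnarray}\label{source}
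\theta(x)\P\{\pm\xi>x\}/u(x) &\to& m_\pm\quad\mbox{as }x\to\infty.
\end{eqnarray}

We record a piece of trajectory by its {\it state} $v=(t,s,\overline s,\underline s)$,
that is, by its duration, endpoint, maximum and minimum. Let $\V$ be the set of all such vectors with
$t\ge0$, $\overline s\ge s^+$ and $\underline s\le -s^-$. Concatenation and scaling act by
\begin{eqnarray*}
v\oplus v' &:=& \bigl(t+t',\ s+s',\ \overline s\vee(s+\overline s'),\ \underline s\wedge(s+\underline s')\bigr),\\
rv &:=& (r^\alpha t,\ rs,\ r\overline s,\ r\underline s).
\end{eqnarray*}
Let $d(v,v')$ be the largest of $|t-t'|^{1/\alpha}$ and the distances between the other three coordinates.
Put $|v|:=d(v,0)$. Then
$$
d(v\oplus w,v'\oplus w')\le d(v,v')+d(w,w')\quad\mbox{and}\quad |v|\le|v\oplus w|.
$$
The states of the walk, of its scaling limit and of an instantaneous jump are
$$
Z_n:=(n,S_n,M_n,L_n),\quad Y_t:=\Bigl(t,X_t,\max_{[0,t]}X,\min_{[0,t]}X\Bigr),\quad j(y):=(0,y,y^+,-y^-).
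$$
We write $j_\pm:=j(\pm1)$ and $j_0:=0$.

A {\it gauge} is a continuous function $H\ge0$ on $\V$ with $H(rv)=rH(v)$ for $r>0$.
Examples are $t^{1/\alpha}$, $s^+$, $|s|$ and $\overline s$.
Let $\mathcal H$ be the space of continuous $f$ with $f(rv)=r^pf(v)$ for $r>0$.
Positive linear functionals $\Lambda$ on $\mathcal H$ are the same as finite measures on the compact set $\{|v|=1\}$,
and we give them the weak topology. We say that $Z_\tau$ has {\it tail law} $\Lambda$ if, for every gauge $H$,
\begin{eqnarray*}
\P\{H(Z_\tau)>x\}/u(x) &\to& \Lambda H^p\quad\mbox{as }x\to\infty.
\end{eqnarray*}
This is multivariate regular variation with spectral measure $\Lambda$.

Let $\Sigma$ be the class of stopping times $\sigma$ with $\E\sigma^{p/\alpha}<\infty$, in arbitrary filtrations
for which $X$ is adapted and has increments independent of the past. By the Burkholder--Davis--Gundy (BDG)
inequality, $\E|Y_\sigma|^p\le C\E\sigma^{p/\alpha}$. So we may define $\Lambda_{v,\sigma}f:=\E f(v\oplus Y_\sigma)$ and
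\begin{eqnarray*}
\mathcal P &:=& \mbox{the closure of }
\bigl\{\Lambda_{0,\sigma^0}+m_+\Lambda_{j_+,\sigma^+}+m_-\Lambda_{j_-,\sigma^-}:\ \sigma^0,\sigma^+,\sigma^-\in\Sigma\bigr\}.
\end{eqnarray*}
Randomisation at time $0$ shows that $\mathcal P$ is convex.
Scaling shows that the functionals $\Lambda_{0,\sigma}$ form a cone.

\begin{theorem}\label{thm:main}
Assume {\rm(A)} and either {\rm(D)} or {\rm(Z)}.

{\rm(i)} For every admissible $\tau$ there exists $\Lambda\in\mathcal P$ such that, for all gauges $H$,
\begin{eqnarray}\label{sandwich}
\liminf_{x\to\infty}\frac{\P\{H(Z_\tau)>x\}}{u(x)}\ \le\ \Lambda H^p
&\le& \limsup_{x\to\infty}\frac{\P\{H(Z_\tau)>x\}}{u(x)}\ <\ \infty.
\end{eqnarray}

{\rm(ii)} Every $\Lambda\in\mathcal P$ is the tail law of $Z_\tau$ for some admissible $\tau$.

In particular, the set of tail laws of admissible times is exactly $\mathcal P$.
\end{theorem}

Let us comment on the statement.
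\begin{itemize}
\item[(a)] Part (i) assumes no convergence. If the ratio converges for some gauges, such as $s^+$ and $t^{1/\alpha}$,
then their limits come from a single element of $\mathcal P$. Joint regular variation is not needed for this.
\item[(b)] Let $c_\pm=0$, and consider admissible times with $\P\{\tau>x^\alpha\}\sim u(x)$.
The possible limits of $\P\{H(Z_\tau)>x\}/\P\{\tau>x^\alpha\}$ form the closed interval with endpoints
\begin{eqnarray}\label{transfer}
\inf_\sigma\frac{\E H(Y_\sigma)^p}{\E\sigma^{p/\alpha}}
&\mbox{and}& \sup_\sigma\frac{\E H(Y_\sigma)^p}{\E\sigma^{p/\alpha}}.
\end{eqnarray}
Under (D) this is one point, in agreement with \cite{FK}.
Under (Z), with $H=\overline s\vee|\underline s|$, the endpoints are the best constants in the BDG inequalities; see \cite{SS}.
With $H=|s|$ they are the constants of Davis \cite{Davis}. For example, if $p=4$, the possible limits of
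$\P\{|S_\tau|>x\}/\P\{\tau>x^2\}$ fill $[15-6\sqrt6,\ 15+6\sqrt6]$.
\item[(c)] The times built in (ii) use external randomisation. We prescribe their tail asymptotics and, where it matters,
their mean, but not their whole distribution. Walks with zero drift and infinite variance are not treated here.
\end{itemize}

We shall use three simple facts. First, for $f\in\mathcal H$ and $\eps>0$ there is a constant $C$ such that
\begin{eqnarray}\label{pert}
|f(v)-f(v')| &\le& \eps|v|^p+Cd(v,v')^p\quad\mbox{for all }v,v'.
\end{eqnarray}
If $d(v,v')\le\delta|v|$ with $\delta$ small, this follows by scaling and uniform continuity.
Otherwise both $|v|$ and $|v'|$ are at most $(1+1/\delta)d(v,v')$.

Second, put $V_f(v):=\sup_{\sigma\in\Sigma}\Lambda_{v,\sigma}f$ and $f_\eps:=f-\eps|\cdot|^p$.
We have $V_f(rv)=r^pV_f(v)$, so $V_f(0)$ is either $0$ or $\infty$. By \eqref{pert},
\begin{eqnarray}\label{pert.V}
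V_{f_\eps}(v) &\le& V_f(v')+Cd(v,v')^p.
\end{eqnarray}
In particular, $V_{f_\eps}$ is finite everywhere if $V_f(0)=0$.
By the Hahn--Banach theorem, $\Lambda\in\mathcal P$ if and only if
\begin{eqnarray}\label{dual}
\Lambda f &\le& m_+V_f(j_+)+m_-V_f(j_-)\quad\mbox{for all $f\in\mathcal H$ with }V_f(0)=0,
\end{eqnarray}
where $0\cdot\infty=0$.

Third, let $q\ge 0$ be bounded, and let $b$ be positive and non-increasing with $b(x)=O(b(2x))$. For any fixed $K>1$,
\begin{eqnarray}\label{iterate}
\mbox{if $q(Kx)\le\eps q(x)+O(b(x))$ for every $\eps>0$, then $q(x)=O(b(x))$.}
\end{eqnarray}
Indeed, the ratio $r=q/b$ is locally bounded and satisfies $r(Kx)\le r(x)/2+C$ for all large $x$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
For $x\ge1$, let $\rho=\rho(x):=\min\{n:|Z_n|>x\}$ and
$q(x):=\P\{|Z_\tau|>x\}=\P\{\rho\le\tau\}$. Then $\rho\le 2x^\alpha$ and
\begin{eqnarray}\label{at.rho}
d(Z_\rho,j(\xi_\rho)) &\le& |Z_{\rho-1}|+1\ \le\ 2x.
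\end{eqnarray}
The event $\{n\le\rho\wedge\tau\}$ is independent of $\xi_n$. Summing over $n$, we get
\begin{eqnarray}\label{wald}
\P\{\rho\le\tau,\ \xi_\rho\in B\} &\le& \E(\rho\wedge\tau)\P\{\xi\in B\}\ \le\ 2\theta(x)\P\{\xi\in B\}.
\end{eqnarray}
The first inequality is an equality if $B$ does not meet $[-2x,2x]$,
because such a jump at a time $n\le\rho$ forces $n=\rho$.

{\it Step 1: the order of $q$.}
Suppose that $|Z_\tau|>4x$, $\tau\le\delta x^\alpha$ and $|\xi_\rho|\le x$.
Then $|Z_\rho|\le3x$, so the $[\delta x^\alpha]$ steps after $\rho$ have a state of norm greater than $x$.
These steps are independent of $\{\rho\le\tau\}$. Hence
\begin{eqnarray*}
q(4x) &\le& \P\{|Z_{[\delta x^\alpha]}|>x\}\,q(x)+\P\{\tau>\delta x^\alpha\}+2\theta(x)\P\{|\xi|>x\}.
\end{eqnarray*}
The upper limit of the factor in front of $q(x)$ is at most $\P\{|Y_\delta|\ge1\}$, which vanishes as $\delta\downarrow0$.
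The other terms are $O(u(x))$. By \eqref{iterate}, $q(x)\le C_0u(x)$.

{\it Step 2: the choice of $\Lambda$.} For $K\ge4$, define
\begin{eqnarray*}
\Lambda_{x,K}f &:=& \frac{\E\{f(Z_\tau);\ x<|Z_\tau|\le Kx\}}{x^pu(x)\,p\log K}.
\end{eqnarray*}
Let $H$ be a gauge, and take $b\ge1$ with $H\le b|\cdot|$. Compare the functions
$$
H^p\,\I\{x<|v|\le Kx\}\quad\mbox{and}\quad (H\wedge Kx)^p-(H\wedge x)^p.
$$
They coincide for $|v|\le x/b$. They differ by at most $(bx)^p$ for $|v|\le Kx/b$, and by at most $(bKx)^p$ everywhere.
Therefore
\begin{eqnarray*}
\lefteqn{\Bigl|\E\{H(Z_\tau)^p;\ x<|Z_\tau|\le Kx\}-\int_x^{Kx}py^{p-1}\P\{H(Z_\tau)>y\}dy\Bigr|}\\
&\le& (bx)^pq(x/b)+(bKx)^pq(Kx/b)\ \le\ (2C_0b^{2p}+o(1))x^pu(x).
\end{eqnarray*}
Also, $\int_x^{Kx}py^{p-1}u(y)dy\sim x^pu(x)\,p\log K$. The choice $H=|\cdot|$ shows that
the total masses of $\Lambda_{x,K}$ are asymptotically bounded, uniformly in $K$.
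Let $\Lambda_K$ be a limit point of $\Lambda_{x,K}$ as $x\to\infty$, and let $\Lambda$ be a limit point of
$\Lambda_K$ as $K\to\infty$. Then \eqref{sandwich} holds for all $H$.

{\it Step 3: $\Lambda$ satisfies \eqref{dual}.}
Let $V_f(0)=0$ and $\eps>0$. Put $g:=f_{2\eps}$ and $b_\pm:=V_{f_\eps}(j_\pm)$.
The numbers $b_\pm$ are finite and do not exceed $V_f(j_\pm)$. Below, $C$ denotes constants that do not depend on $K$.

Fix $K$. For a state $v$ with $|v|\le K$ and a time $\tau'$ independent of the future, put
$W:=v\oplus x^{-1}Z_{\tau'}$. We claim that, as $x\to\infty$ and uniformly in $v$ and $\tau'$,
\begin{eqnarray}\label{value}
\E\{g(W);\ |W|\le K\} &\le& V_g(v)+C(K+1)^p\,\P\{|W|>K\}+o(1).
\end{eqnarray}
Truncating $\tau'$ at $\lceil(K+1)^\alpha x^\alpha\rceil$ changes neither side.
After this truncation, Lemma \ref{lem:coupling}(a) below gives $\sigma\in\Sigma$ with
$d(W,v\oplus Y_\sigma)\to0$ in probability, uniformly.
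Replace $\sigma$ by its minimum with the first time at which $|v\oplus Y_t|=K+1$.
The approximation remains valid on $\{|W|\le K\}$, and now $|g(v\oplus Y_\sigma)|\le C(K+1)^p$ everywhere.
Since $\E g(v\oplus Y_\sigma)\le V_g(v)$, the claim follows.

The event $A:=\{\rho\le\tau,\ |Z_\rho|\le Kx\}$ belongs to $\mathcal F_\rho$ and contains $\{x<|Z_\tau|\le Kx\}$.
On $A$, we apply \eqref{value} conditionally on $\mathcal F_\rho$ to the walk after time $\rho$,
with $v=x^{-1}Z_\rho$ and $\tau'=\tau-\rho$. By \eqref{pert.V} and \eqref{at.rho},
\begin{eqnarray*}
V_g(x^{-1}Z_\rho) &\le& V_{f_\eps}(j(\xi_\rho/x))+C\ =\ b_+(\xi_\rho^+/x)^p+b_-(\xi_\rho^-/x)^p+C.
\end{eqnarray*}
Together with Step 1, this yields, for large $x$,
\begin{eqnarray}\label{block}
x^{-p}\,\E\{g(Z_\tau);\ x<|Z_\tau|\le Kx\} &\le& \sum_\pm b_\pm\E\{(\xi_\rho^\pm/x)^p;\ A\}+Cu(x).
\end{eqnarray}
By \eqref{at.rho}, replacing $A$ with $\{\rho\le\tau,\ 2x<|\xi_\rho|\le Kx\}$ changes each expectation on the right by at most
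$2^pq(x)+(K+2)^pq((K-2)x)$, which is at most $Cu(x)$ for large $x$.
By the equality case of \eqref{wald}, the new expectation equals
\begin{eqnarray*}
\E(\rho\wedge\tau)\,\E\{(\xi^\pm/x)^p;\ 2x<\xi^\pm\le Kx\} &=& \bigl(m_\pm p\log(K/2)+o(1)\bigr)u(x).
\end{eqnarray*}
For $c_\pm>0$ we have used regular variation and $\E(\rho\wedge\tau)\to\mu$; for $c_\pm=0$ we have used \eqref{source}.
Thus \eqref{block} gives $\Lambda_Kg\le m_+b_++m_-b_-+C/\log K$.
Letting $K\to\infty$ and then $\eps\downarrow0$, we arrive at \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We imitate stopping rules for $X$ at a random scale, and restart at a new scale after each very large jump.

By the definition of $\mathcal P$ and compactness, $\Lambda=\Lambda^0+m_+\Lambda^++m_-\Lambda^-$, where
$\Lambda^i=\lim_k\Lambda_{j_i,\sigma_k^i}$ for $i\in\{0,+,-\}$. We take $\sigma_k^\pm=0$ if $c_\pm=0$.
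Stopping at exit times and using dominated convergence, we may assume that
$|j_i\oplus Y_{\sigma_k^i}|\le T_k-1$ for some increasing constants $T_k\ge2$.
By Lemma \ref{lem:coupling}(b), there are times $\tau_k^i(r)\le(T_kr)^\alpha$, $r\ge1$,
independent of the future, such that $r^{-1}Z_{\tau_k^i(r)}$ converges weakly to $Y_{\sigma_k^i}$ as $r\to\infty$.
We let them depend on $r$ only through $[r]$, and take $\tau_k^\pm(r)=0$ if $c_\pm=0$.

{\it Step 1: phases.}
A {\it phase} of type $i$, scale $r$ and level $k$ has {\it height} $\ell:=T_kr$.
It starts from the state $rj_i$ and makes $\tau_k^i(r)$ steps, using fresh jumps and fresh randomisation,
with two exceptions. If a jump exceeds $\ell$ in modulus, the phase is {\it interrupted}.
Failing that, if the norm of its state exceeds $\ell$, the phase ends.
The {\it result} $\zeta_k^i(r)$ of the phase is its final state, not including an interrupting step.
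Thus $|\zeta_k^i(r)|\le3\ell$. The probability of interruption is at most
$$
\eta(\ell):=\sup_{y\ge\ell}y^\alpha\P\{|\xi|>y\},
$$
which tends to $0$ as $\ell\to\infty$. So both exceptions have vanishing probability as $r\to\infty$,
and $r^{-1}\zeta_k^i(r)$ converges weakly to $j_i\oplus Y_{\sigma_k^i}$.

Fix a finite measure $\nu^0$ on $[1,\infty)$ with $\nu^0(x,\infty)\sim u(x)$.
Let $\nu^\pm$ be the distribution of $\pm\xi$ restricted to $[1,\infty)$, and put $c_0:=1$.
At scale $r$, we choose the level at random with the probabilities $\pi_k(r)$ of Lemma \ref{lem:mixing},
and denote the result by $\zeta^i(r)$. By that lemma, for all gauges $H$,
\begin{eqnarray}\label{breiman}
\int\P\{H(\zeta^i(r))>x\}\nu^i(dr) &=& (c_i\Lambda^iH^p+o(1))u(x).
\end{eqnarray}
Let $T(r)$ be the largest $T_k$ in use at scales up to $r$.
By increasing the numbers $r_k$ in the lemma, we can make $T$ grow as slowly as we like. We require that
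\begin{eqnarray}\label{slow}
T(x)=O(\sqrt x)\quad\mbox{and}\quad\eta(x)T(x)^{p+1}\to0.
\end{eqnarray}
If $c_++c_->0$, we also require $(T(r)r)^\alpha$ to be integrable with respect to $\nu^0$ and $\nu^\pm$.
This is possible because $r^\alpha$ is integrable in that case.

{\it Step 2: the time $\tau$.}
Fix a large $R$ with $\nu^0(R,\infty)\le1/2$. At time $0$ we do one of three things.
With probability $\nu^0(dr)$, $r>R$, we start a phase of type $0$ and scale $r$.
With probability $\beta\le1/2$, we start an {\it idle} phase, which consists of $N:=\lceil4\mu\rceil$ steps
unless it is interrupted by a jump exceeding $R$ in modulus. Otherwise we set $\tau=0$.
Whenever a phase is interrupted by a jump $\xi_n$, we start a new phase of type ${\rm sign}\,\xi_n$ and scale $|\xi_n|$.
Let $\tau$ be the total number of steps, including the interrupting ones, made by the end of the first uninterrupted phase.
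This is a randomised stopping time.

If $c_+=c_-=0$, we take $\beta=0$. Then only the first phase makes any steps, so $\tau<\infty$.
If $c_++c_->0$, we take $R$ so large that the idle phase has mean length at least $2\mu$ and
$$
e:=\int_{(R,\infty)}(T(r)r)^\alpha\nu^0(dr)<\mu/2,\qquad
\E\{(T(|\xi|)|\xi|)^\alpha;\ |\xi|>R\}\le1/2.
$$
Each step then starts a new phase whose mean length, counted as $0$ if there is no such phase, is at most $1/2$.
Hence $\E(\tau\wedge n)\le e+\beta N+\E(\tau\wedge n)/2$, and so $\E\tau\le2(e+\beta N)$.
Now $\E\tau$ is an affine function of $\beta$. It is less than $\mu$ for $\beta=0$ and at least $\mu$ for $\beta=1/2$.
We choose $\beta$ so that $\E\tau=\mu$.

{\it Step 3: counting phases.}
Let $\widehat\nu^i(dr)$ be the mean number of phases of type $i$ with scale in $dr$.
Then $\widehat\nu^0$ is $\nu^0$ restricted to $(R,\infty)$.
Assign the height $R$ to the idle phase. Then $\widehat\nu^\pm(dr)=\mu(r)\nu^\pm(dr)$, where $\mu(r)$
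is the mean number of steps made in phases of height less than $r$. Note that $\mu(r)\uparrow\E\tau$.

For each type whose phases can make steps, we therefore have $\widehat\nu^i(x,\infty)=O(u(x))$.
A phase of height greater than $x>R$ has scale greater than $x/T(x)$.
By Potter's bounds \cite[Theorem 1.5.6]{BGT} and \eqref{slow},
\begin{eqnarray}\label{rare}
\E\#\{\mbox{interrupted phases of height}>x\} &=& O\bigl(\eta(x)T(x)^{p+1}u(x)\bigr)\ =\ o(u(x)).
\end{eqnarray}
Next, we show that
\begin{eqnarray}\label{count}
\E\#\{\mbox{phases with result $\zeta$ such that }H(\zeta)>x\} &=& (\Lambda H^p+o(1))u(x).
\end{eqnarray}
For large $x$, the left side is $\sum_i\int\P\{H(\zeta^i(r))>x\}\widehat\nu^i(dr)$,
and bounded scales do not contribute to it.
If $c_++c_->0$, then \eqref{count} follows from \eqref{breiman} and $\mu(r)\to\mu$.
If $c_+=c_-=0$, then \eqref{breiman} with $i=0$ and $H=t^{1/\alpha}$ shows that $\tau$ is admissible.
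By \eqref{rare} and \eqref{source},
$$
\widehat\nu^\pm(x,\infty)\ \le\ o(u(x))+\theta(x)\P\{|\xi|>x\}\ =\ o(u(x)).
$$
In this case a phase of type $\pm$ and scale $r$ has result $rj_\pm$, so \eqref{count} holds again.

{\it Step 4: only the last phase matters.}
Let $\zeta$ be the result of the last phase, with $\zeta=0$ if there is none.
A result has norm at most three times the height of its phase (the result of the idle phase is bounded).
So \eqref{rare} and \eqref{count} show that $\zeta$ has tail law $\Lambda$.

The state $Z_\tau$ is the concatenation of all the results, with a unit of time $(1,0,0,0)$ inserted at each interruption.
The height at least doubles from one phase to the next.
Fix $\delta>0$. By \eqref{rare}, outside an event of probability $o(u(x))$,
all interrupted phases have height at most $\delta x$. Then $d(Z_\tau,\zeta)\le9\delta x$ for large $x$.
By \eqref{pert} with exponent $1$, it follows that
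$$
|H(Z_\tau)-H(\zeta)|\ \le\ \eps|\zeta|+9C\delta x.
$$
Apply the tail law of $\zeta$ to the gauges $(H\pm\eps|\cdot|)^+$, and let $\delta\downarrow0$ and then $\eps\downarrow0$.
We find that $Z_\tau$ has tail law $\Lambda$. In particular, $\tau$ is admissible.
\end{proof}

\section{The case of positive drift}
\label{sec:pos}

Here $a>0$ and $\alpha=1$; negative drift is obtained by reflection.
It turns out that the only restriction on the joint tail of $(\tau,S_\tau)$ is a Wald identity
for each of the two tails of $S_\tau-a\tau$.

\begin{theorem}\label{thm:pos}
Assume $a>0$ and {\rm(A)}. Then $\mathcal P$ consists of all $\Lambda$ that are concentrated on
$\V_0:=\{\overline s=s^+,\ \underline s=-(s-at)^-\}$ and satisfy
\begin{eqnarray}\label{tail.wald}
\Lambda\bigl((s-at)^\pm\bigr)^p &=& m_\pm.
\end{eqnarray}
Let $c\ge0$, and let $\tau$ range over the admissible times with $\P\{a\tau>x\}/u(x)\to c$.
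Then the possible limits of $\P\{S_\tau>x\}/u(x)$, and also those of $\P\{M_\tau>x\}/u(x)$, are exactly the points of
\begin{eqnarray*}
\Bigl[\,m_++\bigl((c^{1/p}-m_-^{1/p})^+\bigr)^p,\ \ \bigl(c^{1/p}+m_+^{1/p}\bigr)^p\,\Bigr].
\end{eqnarray*}
\end{theorem}

\begin{proof}
The states $j(y)\oplus Y_t$ are exactly the points of $\V_0$, and $s-at=y$ for them.
So every element of $\mathcal P$ has the stated properties.
Conversely, let $\Lambda$ have these properties, and write $D:=s-at$.
Weight $\Lambda$ on $\{\pm D>0\}$ by $|D|^p$, and take its image under $v\mapsto t/|D|$.
By \eqref{tail.wald}, the image is $m_\pm$ times a probability law, which we use as the law of $\sigma^\pm$.
The part of $\Lambda$ on the ray $\{D=0\}$ equals $\Lambda_{0,\sigma^0}$ for a constant $\sigma^0$.
Hence $\Lambda\in\mathcal P$.

By Theorem \ref{thm:main}, the possible limits are the numbers $\Lambda(s^+)^p$ with $\Lambda\in\mathcal P$
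and $\Lambda(at)^p=c$. They form an interval. If $p<1$, then $m_\pm=0$ and the interval is $\{c\}$.
If $p\ge1$, we have the pointwise bounds
$$
(D^+)^p+\bigl((at-D^-)^+\bigr)^p\ \le\ (s^+)^p\ \le\ (at+D^+)^p.
$$
Minkowski's inequality in $L^p(\Lambda)$ then shows that $\Lambda(s^+)^p$ lies between the stated endpoints.
The right endpoint is attained for $\sigma^+=(c/m_+)^{1/p}/a$, and the left one for $\sigma^-=(c/m_-)^{1/p}/a$,
with the other two times equal to $0$. If the corresponding $m_\pm$ vanishes, take $\sigma^0=c^{1/p}/a$ instead.
\end{proof}

The next result tells which asymptotics a given time produces. It requires neither (A) nor regular variation,
and it makes no comparison between $\tau$ and the right tail of $\xi$.

\begin{theorem}\label{thm:irv}
Let $0<a<\infty$, let $\tau$ be independent of the future, and put $W:=a\tau+\max(0,\xi_1,\ldots,\xi_\tau)$.
Suppose that one of the variables $S_\tau$, $M_\tau$, $W$ has an intermediate regularly varying tail $\overline G$, and that
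$\E(\tau\wedge x)\P\{\xi<-x\}=o(\overline G(x))$. Then
\begin{eqnarray*}
\P\{S_\tau>x\}\ \sim\ \P\{M_\tau>x\} &\sim& \P\{W>x\}\quad\mbox{as }x\to\infty.
\end{eqnarray*}
\end{theorem}

For each $\eps\in(0,1)$ we have
$$
\P\{a\tau>x\}\ \le\ \P\{W>x\}\ \le\ \P\{a\tau>(1-\eps)x\}+\theta(x/a)\P\{\xi>\eps x\}.
$$
So Theorem \ref{thm:irv} contains \cite[Theorem 3]{FK}. It also gives a converse:
if $S_\tau$ has an intermediate regularly varying tail $\overline G$ and
$\theta(x)\P\{|\xi|>x\}=o(\overline G(x))$, then $\P\{a\tau>x\}\sim\overline G(x)$.

\begin{proof}[Proof of Theorem \ref{thm:irv}]
We use $\rho$ and $q$ from the proof of Theorem \ref{thm:main}(i); note that \eqref{wald} does not depend on (A).
Fix $\eps\in(0,a/6]$. Let $B_x$ be the event that
$|S_{\rho+k}-S_\rho-ak|>\eps(x+k)$ for some $k$.
It is independent of $\{\rho\le\tau\}$, and $\P(B_x)\to0$ by the strong law of large numbers.
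By \eqref{wald}, the event $N_x:=\{\rho\le\tau\}\cap(B_x\cup\{\xi_\rho<-x\})$ satisfies
\begin{eqnarray}\label{bad}
\P(N_x) &=& o(q(x))+o(\overline G(x)).
\end{eqnarray}
In what follows, $C$ and $K$ depend only on $a$. On $\{\rho\le\tau\}\setminus N_x$ we have
$$
|S_n-an-\xi_\rho^+|\ \le\ Cx+\eps n\quad\mbox{for }\rho\le n\le\tau.
$$
On the same event, every jump up to time $\tau$ other than $\xi_\rho$ is at most $Cx+2\eps\tau$ in modulus.
On $\{\rho>\tau\}$, all three variables are at most $Cx$ in modulus.
Since $a\tau\le W$, it follows that, outside $N_x$,
\begin{eqnarray}\label{close}
|S_\tau-W|\vee|M_\tau-W| &\le& Cx+3\eps W/a\qquad\mbox{and}\qquad L_\tau\ge-Cx.
\end{eqnarray}
Let $R$ be the variable with tail $\overline G$. Outside $N_x$, \eqref{close} gives $W\le2R+Cx$,
so $|Z_\tau|>Kx$ implies $R>x$ for a suitable $K$. Hence $q(Kx)\le\overline G(x)+\P(N_x)$.
An intermediate regularly varying tail satisfies $\overline G(x)=O(\overline G(2x))$.
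By \eqref{bad} and \eqref{iterate}, $q(x)=O(\overline G(x))$, and so $\P(N_{\eps x})=o(\overline G(x))$.

Now use \eqref{close} with $\eps x$ in place of $x$. For small $\eps$, each of the three variables $R'$ satisfies
$$
\overline G((1+C\eps)x)-o(\overline G(x))\ \le\ \P\{R'>x\}\ \le\ \overline G((1-C\eps)x)+o(\overline G(x)).
$$
It remains to let $\eps\downarrow0$.
\end{proof}

\section{The case of zero drift}
\label{sec:zero}

In this section (Z) and (A) hold. Let $h_p(z):=e^{z^2/4}D_p(z)$, where $D_p$ is the parabolic cylinder function.
This is the solution of
\begin{eqnarray}\label{ode}
h''-zh'+ph &=& 0\quad\mbox{with }h(z)\sim z^p\mbox{ as }z\to+\infty.
\end{eqnarray}
For integer $p$ it is the Hermite polynomial. Put $\varphi(z):=e^{-z^2/2}$ and $h_\pm(z):=h_p(\pm z)$.
We use the following standard facts; see \cite[Chapter 12]{DLMF}. For all real $p$,
$$
h_p'=ph_{p-1},\qquad h_p=zh_{p-1}-(p-1)h_{p-2},\qquad
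\varphi\,(h_+h_-'-h_+'h_-)=\omega:=\frac{\sqrt{2\pi}}{\Gamma(-p)}.
$$
For $p>1$, the largest zero $z_p$ of $h_p$ is positive.

We first describe the tail laws of the pair $(\tau,S_\tau)$, for which only functions of $(t,s)$ are considered.
Any positive functional on such functions has the form
\begin{eqnarray}\label{pair}
\Lambda f &=& \int f(1,z)\lambda(dz)+\lambda_+f(0,1)+\lambda_-f(0,-1),
\end{eqnarray}
where $\lambda_\pm\ge0$ and $\int(1+|z|^p)\lambda(dz)<\infty$.
If $\lambda\ne0$, then the normalised $\lambda$ is the limit law of $S_\tau/\sqrt\tau$ given $\tau>n$.
So the next theorem says what can replace the normal law when the stopping time is conditioned to be large.
We call $F=F(t,s)\in\mathcal H$ {\it superharmonic} if $(\partial_t+\frac12\partial_s^2)F\le0$ on $\{t>0\}$
in the sense of distributions.

\begin{theorem}\label{thm:zero.joint}
The functional \eqref{pair} is the tail law of $(\tau,S_\tau)$ for some admissible $\tau$ if and only if
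\begin{eqnarray}\label{rost}
\Lambda F &\le& m_+F(0,1)+m_-F(0,-1)\quad\mbox{for all superharmonic }F.
\end{eqnarray}
If $p$ is not an integer, this holds if and only if, for all $y\in\R$,
\begin{eqnarray}\label{potential}
\Gamma(-p)\Bigl[(m_+-\lambda_+)h_-(y)+(m_--\lambda_-)h_+(y)
-\int h_+(z\vee y)h_-(z\wedge y)\lambda(dz)\Bigr] &\ge& 0.
\end{eqnarray}
\end{theorem}

For integer $p$, both $\pm t^{p/2}h_p(s/\sqrt t)$ are superharmonic, so \eqref{rost} includes a Wald identity of order $p$.
For instance, let $p=2$ and $\P\{\tau>x^2\}\sim cu(x)$.
Then the only possible limit of $\P\{|S_\tau|>x\}/u(x)$ is $c+m_++m_-$, whatever the dependence.

\begin{proof}[Proof of Theorem \ref{thm:zero.joint}]
By the BDG inequality, $\Lambda|\cdot|^p\le C(\Lambda t^{p/2}+m_++m_-)$ on $\mathcal P$.
Hence the restrictions of elements of $\mathcal P$ to functions of $(t,s)$ form a closed convex set.
By Theorem \ref{thm:main} and the Hahn--Banach theorem, \eqref{pair} is attained if and only if
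\eqref{dual} holds for all $f=f(t,s)$ with $V_f(0)=0$.
For such $f$ we redefine $f_\eps:=f-\eps(t+s^2)^{p/2}$. The bound \eqref{pert.V} remains valid, with the same proof.

Let $F$ be superharmonic. Mollification and It\^o's formula show that $F(v\oplus Y_t)$ is a local supermartingale
when the time coordinate of $v$ is positive. It is dominated by $C|v\oplus Y_t|^p$.
Therefore $\E F(v\oplus Y_\sigma)\le F(v)$ for all $\sigma\in\Sigma$, and by continuity this holds for every $v$.
Thus $V_F=F$, and \eqref{rost} is necessary.

Conversely, assume \eqref{rost}. Let $V_f(0)=0$ and $F:=V_{f_\eps}$.
For each $v$, the function $\eps\mapsto V_{f_\eps}(v)$ is finite and convex on $(0,\infty)$, hence continuous.
Together with \eqref{pert.V}, this shows that $F$ is continuous in $v$.
Moreover, $\E F(v\oplus Y_\delta)\le F(v)$ for all $\delta>0$,
since one may wait for time $\delta$ and then follow a nearly optimal rule. So $F$ is superharmonic, and
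$$
\Lambda f_\eps\ \le\ \Lambda F\ \le\ m_+V_f(j_+)+m_-V_f(j_-).
$$
Letting $\eps\downarrow0$ gives \eqref{dual}.

Now let $p$ be non-integer, so that $\omega\ne0$. For $F\in\mathcal H$ with $\psi:=F(1,\cdot)$,
superharmonicity means that $\kappa:=-(\psi''-z\psi'+p\psi)$ is a non-negative measure. Put
$$
\Psi(z,y):=h_+(z\vee y)h_-(z\wedge y)/\omega,\qquad F_y(t,s):=t^{p/2}\Psi(s/\sqrt t,y).
$$
The function $\Psi(\cdot,y)$ solves the equation in \eqref{ode} away from $y$,
and its derivative jumps by $-1/\varphi(y)$ at $y$.
So $F_y$ is superharmonic, with $F_y(0,\pm1)=h_\mp(y)/\omega$.
Inequality \eqref{potential} is \eqref{rost} for $F_y$.
It remains to represent every superharmonic $F$ as a mixture of the $F_y$.

The functions $W_\pm:=\varphi\,(\psi'h_\pm-\psi h_\pm')$ satisfy $dW_\pm=-\varphi h_\pm\,d\kappa$.
In particular, $W_+$ is monotone for large $z$. Its limit at $+\infty$ must be $0$,
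because $(\psi/h_+)'=W_+/(\varphi h_+^2)$, while $\psi/h_+$ has the finite limit $F(0,1)$.
The same argument applies to $W_-$ at $-\infty$. Hence
$$
W_+(z)=\int_{(z,\infty)}\varphi h_+\,d\kappa,\qquad W_-(z)=-\int_{(-\infty,z]}\varphi h_-\,d\kappa,
$$
and both integrals converge absolutely. Since $h_-W_+-h_+W_-=\omega\psi$, we obtain
\begin{eqnarray}\label{riesz}
\psi(z) &=& \int\Psi(z,y)\varphi(y)\kappa(dy).
\end{eqnarray}
The function $h_-/(\omega h_+)$ has derivative $1/(\varphi h_+^2)$.
So it is positive and increasing on some half-line $[y_0,\infty)$ on which $h_+>0$.
For $z\ge y_0$, the ratio $\Psi(z,y)/h_+(z)$ equals $F_y(0,1)$ if $y\le y_0$.
If $y>y_0$, this ratio is positive and increases to $F_y(0,1)$ as $z\to\infty$.
Divide \eqref{riesz} by $h_+(z)$ and use monotone convergence. We get
$F(0,1)=\int F_y(0,1)\varphi(y)\kappa(dy)$, with an absolutely convergent integral, and
$\int|\Psi(z,y)|\varphi(y)\kappa(dy)=O(z^p)$. The same holds as $z\to-\infty$.
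Thus $F=\int F_y\,\varphi(y)\kappa(dy)$ on the closed half-plane, and the integral of $|F_y|$ is at most $C(t+s^2)^{p/2}$.
By Fubini's theorem, \eqref{potential} implies \eqref{rost}.
\end{proof}

Jumps can contribute only when $p\ge2$. In this range we find the possible tails of $S_\tau$ explicitly.
For $p<2$ they are given by \eqref{transfer}.

\begin{theorem}\label{thm:zero}
Let $p\ge2$ and $c>0$, and let $z$ be the largest root of $c\,h_p(z)=m_+$.
Let $\tau$ range over the admissible times with $\P\{\tau>x^2\}\sim cu(x)$.
Then the possible limits of $\P\{S_\tau>x\}/u(x)$ are exactly the points of $[m_+,\ cz^p]$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the possible limits are the numbers $\Lambda(s^+)^p$ with $\Lambda\in\mathcal P$
and $\Lambda t^{p/2}=c$. They form an interval.

The recurrences above give $(\varphi h_{q-1})'=-\varphi h_q$ for all $q$.
Integrating from infinity, we see that $h_{p-1}$, $h_{p-2}$ and $h_{p-3}$ are positive on $[z_p,\infty)$.
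So $h_p$ increases there from $0$ to $\infty$, and $z\ge z_p>0$. Also, on this half-line,
\begin{eqnarray}\label{mono}
\bigl(y^{1-p}h_{p-1}(y)\bigr)' &=& (p-1)(p-2)y^{-p}h_{p-3}(y)\ \ge\ 0.
\end{eqnarray}

Put $b:=z^{p-1}/h_{p-1}(z)$ and $\gamma:=z^p-bh_p(z)$.
By \eqref{mono}, $bh_p'(y)\ge py^{p-1}$ for $y\ge z$, with equality at $y=z$.
Therefore $bh_p(y)\ge y^p-\gamma$ for $y\ge z$, and $bh_p''(z)\ge p(p-1)z^{p-2}$.
By \eqref{ode}, $bh_p''(z)=p\gamma$, so that $\gamma\ge(p-1)z^{p-2}$. Define
\begin{eqnarray*}
\psi(y) &:=& \left\{
\begin{array}{ll}
(y^+)^p-\gamma &\mbox{if }y\le z,\\
bh_p(y) &\mbox{if }y>z.
\end{array}\right.
\end{eqnarray*}
This function is continuously differentiable. The expression $\psi''-y\psi'+p\psi$ vanishes for $y>z$
and is at most $p(p-1)z^{p-2}-p\gamma\le0$ for $y<z$.
Hence $F(t,s):=t^{p/2}\psi(s/\sqrt t)$ is superharmonic.
It satisfies $F\ge(s^+)^p-\gamma t^{p/2}$, $F(0,1)=b$ and $F(0,-1)=0$. By \eqref{rost},
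$$
\Lambda(s^+)^p\ \le\ \gamma c+bm_+\ =\ c(\gamma+bh_p(z))\ =\ cz^p.
$$
The function $-(s^+)^p$ is superharmonic too, which gives $\Lambda(s^+)^p\ge m_+$.

We now show that both endpoints are attained. For $y>z_p$, let $\sigma_y:=\inf\{t:1+X_t\le y\sqrt t\}$.
Up to time $\sigma_y$, the process $t^{p/2}h_p((1+X_t)/\sqrt t)$ is a local martingale that starts from $1$
and is at least $t^{p/2}h_p(y)$. Hence $\E\sigma_y^{p/2}\le1/h_p(y)$, and $\sigma_y\in\Sigma$.
The BDG inequality then justifies optional stopping, so $\E\sigma_y^{p/2}=1/h_p(y)$.
Thus $\Lambda_y:=c\,h_p(y)\Lambda_{j_+,\sigma_y}$ is concentrated on $\{s=y\sqrt t\}$, and $\Lambda_yt^{p/2}=c$.
If $m_+>0$, the right endpoint is attained by $\Lambda_z+m_-\Lambda_{j_-,0}$.

As $y\downarrow z_p$, the masses of $\Lambda_y$ stay bounded. Let $\Lambda'$ be a limit point.
It is concentrated on $\{s=z_p\sqrt t\}$, and $\Lambda't^{p/2}=c$.
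Since $h_p(y)\to0$, \eqref{pert} shows that $\Lambda'$ is also a limit point of $c\,h_p(y)\Lambda_{0,\sigma_y}$.
So it lies in the closure of the cone $\{\Lambda_{0,\sigma}\}$.
If $m_+=0$, the right endpoint is attained by $\Lambda'+m_-\Lambda_{j_-,0}$.
Finally, the mirror image $\Lambda''$ of $\Lambda'$ lies in the same closure and is concentrated on $\{s<0\}$.
The left endpoint is attained by $\Lambda''+m_+\Lambda_{j_+,0}+m_-\Lambda_{j_-,0}$.
\end{proof}

\section{Two approximation lemmas}
\label{sec:approx}

The first lemma moves stopping rules between the walk and its limit.
It is a form of the usual discretisation argument in optimal stopping.

\begin{lemma}\label{lem:coupling}
Assume {\rm(D)} or {\rm(Z)}, and let $T,\delta>0$. For all sufficiently large $x$, the inequality
\begin{eqnarray*}
\P\{d(x^{-1}Z_\tau,Y_\sigma)>\delta\} &<& \delta
\end{eqnarray*}
can be achieved on an extension of the probability space
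\begin{itemize}
\item[\rm(a)] for any given $\tau\le Tx^\alpha$ independent of the future, by constructing $X$ and $\sigma\in\Sigma$;
\item[\rm(b)] for any given $\sigma\in\Sigma$ with $\sigma\le T$, by constructing the walk and a time $\tau$ independent of the future.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and put $n_x:=\lceil\gamma x^\alpha\rceil$.
Cut the walk into blocks of $n_x$ steps, and cut $X$ into blocks of duration $\gamma$.
Since $x^{-1}Z_{n_x}$ converges weakly to $Y_\gamma$, one block of the walk can be coupled with one block of $X$
so that the distance between these two states tends to $0$ in probability.

In case (a), generate the $i$th block of $X$ from the $i$th block of the walk and an independent uniform variable $U_i$,
using this coupling. The later blocks of $X$ are then independent of
$\mathcal G_i:=\mathcal F_{in_x}\vee\sigma(U_1,\ldots,U_i)$.
For $i\gamma\le t<(i+1)\gamma$, adjoin the path of $X$ up to time $t$ to $\mathcal G_i$.
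In the resulting filtration, $X$ has increments independent of the past, and $\sigma:=\gamma\lceil\tau/n_x\rceil$
is a bounded stopping time. In case (b), interchange the roles of the two processes and put
$\tau:=n_x\lceil\sigma/\gamma\rceil$.

In either case, at most $T/\gamma+1$ blocks are involved.
The distance $d(x^{-1}Z_\tau,Y_\sigma)$ is at most the sum of their coupling errors plus twice the largest norm
of a (rescaled) block of either process. This bound does not depend on the given time.
As $x\to\infty$, it converges in distribution to twice the largest norm of a block of $X$.
The latter tends to $0$ as $\gamma\downarrow0$, since $X$ is continuous.
\end{proof}

The second lemma is a version of Breiman's lemma in which the multiplier changes slowly with the scale.
Given $1<r_1<r_2<\ldots\to\infty$, define $\pi_k(r)$ at the points $r_n$ by $\pi_k(r_n):=\I\{k=n\}$.
Extend it linearly in $\log r$ between these points, and as a constant on $[1,r_1]$.
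Then $\sum_k\pi_k(r)=1$ for all $r\ge1$.

\begin{lemma}\label{lem:mixing}
Let $\zeta_k(r)$, $k\ge1$, $r\ge1$, be random states with laws measurable in $r$, such that $|\zeta_k(r)|\le3T_kr$
for increasing constants $T_k\ge1$. Suppose that $r^{-1}\zeta_k(r)$ converges weakly to $\zeta_k$ as $r\to\infty$,
and that $\E f(\zeta_k)\to\Lambda f$ for all $f\in\mathcal H$.
Let $\nu$ be a finite measure on $[1,\infty)$ with $\nu(x,\infty)/u(x)\to c<\infty$.
If each $r_k$ is sufficiently large given $r_{k-1}$, then, for all gauges $H$,
\begin{eqnarray*}
\sum_k\int\pi_k(r)\P\{H(\zeta_k(r))>x\}\nu(dr) &=& (c\,\Lambda H^p+o(1))u(x)\quad\mbox{as }x\to\infty.
\end{eqnarray*}
\end{lemma}

\begin{proof}
By scaling and approximation from above and below, it is enough to consider a countable family
of gauges $H_1,H_2,\ldots$, each at most $|\cdot|$. Fix $n$ and such a gauge $H$.
The measures $\nu(x\,dy)/u(x)$ converge weakly to $cpy^{-p-1}dy$ on every half-line $[\delta,\infty)$.
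The probability $\P\{H(\zeta_n(xy))>x\}$ vanishes for $y\le1/(3T_n)$.
It converges to $\P\{yH(\zeta_n)>1\}$ as $x\to\infty$, along any sequence of arguments tending to $y$,
for all but countably many $y$. Therefore
\begin{eqnarray}\label{fixed}
\frac1{u(x)}\int\P\{H(\zeta_n(r))>x\}\nu(dr) &\to& c\,\E H(\zeta_n)^p.
\end{eqnarray}
Choose the numbers $r_k$ successively so that the following hold.
\begin{itemize}
\item For $x\ge r_k$, we have $\nu(kx,\infty)\le(c+1)k^{-p}u(x)$, and the error in \eqref{fixed} is at most $1/k$
for all $n\le k+2$ and $H\in\{H_1,\ldots,H_k\}$.
\item $\log(r_k/r_{k-1})\ge k\log(3kT_{k+2})$.
\end{itemize}
Let $x\in[r_k,r_{k+1}]$. Scales $r>kx$ contribute at most $(c+1)k^{-p}u(x)$ to the sum in the lemma.
Levels $n\ge k+3$ occur only at these scales.
Levels $n\le k-2$ occur only for $r\le r_{k-1}$, and they contribute nothing because $3T_kr_{k-1}<x$.
For the four remaining levels, only the scales $x/(3T_{k+2})\le r\le kx$ matter,
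and there $|\pi_n(r)-\pi_n(x)|\le1/k$. The numbers $\E H(\zeta_n)^p$ are bounded.
By \eqref{fixed}, the sum divided by $u(x)$ is therefore
$c\sum_n\pi_n(x)\E H(\zeta_n)^p+o(1)$, which tends to $c\,\Lambda H^p$.
\end{proof}

\end{document}
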